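\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbB}{\mathbb{B}}
\newcommand{\mbH}{\mathbb{H}}
\newcommand{\mbM}{\mathbb{M}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}

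\begin{document}

\title[Sharp Energy Bounds]{Sharp Energy Bounds for Capillary Hypersurfaces in a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two monotonicity formulas for the free energy of capillary hypersurfaces in a ball, valid in every dimension. The first implies that the flat disk has the least energy $\abs{\Si}-\cos\theta\abs{T}$ among minimal capillary hypersurfaces in $\mbB^{n+1}$. This gives the higher dimensional area estimate asked for by Wang, Xia and Zhang \cite{WXZ}. The wetting term carries twice the weight that it has in their estimate for surfaces, and this weight is optimal. The result covers all immersions if $\theta\geq\frac\pi2$, and embedded or Alexandrov immersed hypersurfaces if $\theta<\frac\pi2$. The second formula implies that, in any geodesic ball of a space form, the umbilical cap has the least free energy among embedded capillary hypersurfaces with given contact angle and given constant mean curvature.

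\medskip
\noindent{\bf Keywords:} monotonicity formula, capillary hypersurface, minimal hypersurface, free energy, optimal area estimate

\noindent{\bf MSC 2020:} 53A10, 53C42, 49Q20
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A free boundary minimal submanifold of the Euclidean unit ball has at least the area of an equatorial disk. This is due to Fraser--Schoen \cite{FS11} for surfaces and to Brendle \cite{Bre12} in general. Volkmann \cite{Vol16} derived the two-dimensional case from a monotonicity formula of Simon's type.

Now let $n\geq2$ and let $\Si$ be a minimal hypersurface in $\mbB=\mbB^{n+1}$ that meets $\mbS^n$ at a constant angle $\theta\in(0,\pi)$. The model is the flat disk $D_\theta$ with its wetting part $T_\theta$,
\[
D_\theta=\{x\in\overline{\mbB}:x_{n+1}=\cos\theta\},\qquad
T_\theta=\{x\in\mbS^n:x_{n+1}>\cos\theta\}.
\]
With $\omega_n=\abs{\mbB^n}$, their areas are $\omega_n\sin^n\theta$ and $n\omega_n\int_0^\theta\sin^{n-1}s\rd s$. Since $n\abs{\Si}=\sin\theta\abs{\p\Si}$, Brendle's isoperimetric inequality \cite{Bre21}, whose proof does not use embeddedness, gives
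\begin{equation}\label{eq-Brendle}
\abs{\Si}\geq\abs{D_\theta},
\end{equation}
with equality only for a flat disk; see \cite[Theorem 5.5]{Bre23}.

For $n=2$, Wang--Xia--Zhang \cite{WXZ} extended Volkmann's formula to capillary surfaces. They deduced a second sharp estimate, which involves the area $\abs{T}$ of the wetting part:
\begin{equation}\label{eq-WXZ}
2\abs{\Si}-\cos\theta\abs{T}\geq2\pi(1-\cos\theta).
\end{equation}
They asked for a generalization of \eqref{eq-WXZ} to higher dimensions. Both estimates belong to the family
\begin{equation}\label{eq-family}
\abs{\Si}-\abs{D_\theta}\geq\lambda\cos\theta\,\big(\abs{T}-\abs{T_\theta}\big).
\end{equation}
Indeed, \eqref{eq-Brendle} is the case $\lambda=0$, and \eqref{eq-WXZ} is the case $\lambda=\frac12$, $n=2$. The case $\lambda=1$ concerns the free energy $\abs{\Si}-\cos\theta\abs{T}$ itself, the functional for which $\Si$ is critical.

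\subsection{Main Result}
We prove \eqref{eq-family} with $\lambda=1$ in all dimensions. Our starting point is a monotonicity formula for the free energy along a family of modified parallel hypersurfaces.

Let $F:\Si\to\overline{\mbB}$ be a $\theta$-capillary immersion and let $w$ be its winding number, normalized by $\min_{\mbS^n}w=0$; the definitions are in Section \ref{Sec-2-1}. The wetting area is $\abs{T}=\int_{\mbS^n}w\rd\mcH^n$. For $\theta<\frac\pi2$ we set
\begin{align*}
\Om&=\{z\in\overline{\mbB}\setminus F(\Si):w(z)=\max\nolimits_{\mbS^n}w\},\\
u(z)&=\min\{t\geq0:\abs{z-(1-t\cos\theta)F(p)}=t\text{ for some }p\in\Si\},
\end{align*}
and, for $t\geq0$,
\[
\Si^t=\{z\in\Om\cap\mbB:u(z)=t\},\qquad
T^t=\{z\in\Om\cap\mbS^n:u(z)>t\}.
\]
Thus $T^0$ is the part of $\mbS^n$ where the winding number is largest.

\begin{theorem}[Monotonicity formula]\label{Thm-mono}
Let $n\geq2$, $\theta\in(0,\frac\pi2)$, and let $F:\Si\to\overline{\mbB}$ be a $\theta$-capillary minimal immersion. Put $g(t)=\abs{\Si^t}-\cos\theta\abs{T^t}$. Then, for all $0<\sigma<\rho$ outside a null subset of $(0,\infty)$,
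\begin{equation}\label{eq-mono}
g(\sigma)-g(\rho)\geq\frac{\sin^2\theta}{2}\int_{T^\sigma\setminus T^\rho}u\rd\mcH^n.
\end{equation}
Moreover, $t\mapsto\abs{T^t}$ is continuous on $[0,\infty)$, and
\begin{equation}\label{eq-initial}
\limsup_{t\searrow0}g(t)\leq\abs{\Si}-\cos\theta\abs{T^0}.
\end{equation}
\end{theorem}

The main application is the following estimate.

\begin{theorem}[Optimal energy estimate]\label{Thm-energy}
Let $n\geq2$, $\theta\in(0,\pi)$, and let $F:\Si\to\overline{\mbB}$ be a $\theta$-capillary minimal immersion. If $\theta<\frac\pi2$, assume in addition that $w\leq1$ on $\mbS^n$ or that $F$ is an Alexandrov immersion. Then
\begin{equation}\label{eq-energy}
\abs{\Si}-\cos\theta\abs{T}\geq\abs{D_\theta}-\cos\theta\abs{T_\theta},
\end{equation}
with equality exactly when $F$ is an embedding onto a flat disk. For $\theta<\frac\pi2$ and no additional assumption, the same holds with $\abs{T^0}$ in place of $\abs{T}$.
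\end{theorem}

The condition $w\leq1$ holds whenever $\Si$ is connected and embedded. Reversing the normal replaces $\theta$ by $\pi-\theta$, so \eqref{eq-energy} applies to every capillary minimal immersion for at least one of its two normals.

Together with \eqref{eq-Brendle}, inequality \eqref{eq-energy} gives \eqref{eq-family} for all $\lambda\in[0,1]$ and all $n\geq2$. No constant $\lambda>1$ works for all angles; see Remark \ref{Rem-optimal}. For $n=2$, \eqref{eq-energy} reads
\[
\abs{\Si}-\cos\theta\abs{T}\geq\pi(1-\cos\theta)^2,
\]
and \eqref{eq-WXZ} is the sum of this inequality and \eqref{eq-Brendle}.

One case is left undecided. If $\theta<\frac\pi2$, $\max_{\mbS^n}w\geq2$ and $F$ is not an Alexandrov immersion, we obtain \eqref{eq-energy} only with $\abs{T^0}$. For such surfaces \eqref{eq-WXZ} does not follow from our results.

For embedded hypersurfaces, we can allow any constant mean curvature and any space form. Let $B$ be a geodesic ball in $\mbR^{n+1}$, $\mbH^{n+1}$ or $\mbS^{n+1}$, of any radius (less than $\pi$ in the last case). For a set $E\subset\overline B$ with relative perimeter $P(E)$ and wetting part $T(E)\subset\p B$, and for $h\in\mbR$, the free energy is
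\[
\mcF_{\theta,h}(E)=P(E)-\cos\theta\abs{T(E)}-h\abs{E}.
\]
Up to rotations, there is exactly one region $C\subset\overline B$ cut off by a totally umbilical hypersurface with contact angle $\theta$ and mean curvature $h$.

\begin{theorem}\label{Thm-CMC}
Let $n\geq2$, $\theta\in(0,\pi)$ and $h\in\mbR$. Let $\Om\subset\overline B$ be a $\theta$-capillary domain with constant mean curvature $h$, as in Definition \ref{Defn-domain}. Then
\[
\mcF_{\theta,h}(\Om)\geq\mcF_{\theta,h}(C),
\]
with equality exactly when $\Om$ is a rotation of $C$.
\end{theorem}

This rests on a second monotonicity formula, Theorem \ref{Thm-rot}, in which $\Om$ is intersected with its rotated copies. For $\theta=\frac\pi2$ and $h=0$, Zhu \cite{Zhu22} deduced area bounds of this form from the width of the ball, and Freidin--McGrath \cite{FM15,FM18} proved such bounds for submanifolds of certain dimensions in spherical caps. For capillary minimal surfaces in the hemisphere $\mbS^3_+$, the minimizing property of the half-equator is recorded in \cite{Zhu25}, where a modified energy is also studied in other balls of $\mbS^3$.

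We close by naming the ideas that we borrow. Both proofs exhibit $\Si$ as the slice of largest energy in a one-parameter family, and then apply an isoperimetric inequality to a suitable slice. This scheme is familiar from min-max theory; see for example \cite{GWZ,Zhu22}. The function $u$ is modeled on the shifted parallel hypersurfaces of Jia--Wang--Xia--Zhang \cite{JWXZ} and on their description by Zermelo's navigation in Wang--Xia \cite{WX24}, where they serve to prove Heintze--Karcher inequalities. Intersecting congruent copies of a domain is a geometric form of the inf-convolution of viscosity theory. The isoperimetric Lemmas \ref{Lem-trace} and \ref{Lem-iso} are classical in nature (see \cite{BM,BS} for the Euclidean ball), and we prove them only to have the exact forms that we need.

\subsection{Organization of the Paper}
Section \ref{Sec-2} fixes the conventions for capillary immersions and proves Theorem \ref{Thm-mono}. Theorem \ref{Thm-energy} and its optimality are the subject of Section \ref{Sec-3}. Section \ref{Sec-4} contains the monotonicity formula in space forms and the proof of Theorem \ref{Thm-CMC}.

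\section{Monotonicity Formula in the Unit Ball}\label{Sec-2}

\subsection{Set-ups}\label{Sec-2-1}
Let $\Si$ be a compact $n$-manifold with nonempty boundary, not necessarily connected. Let $F:\Si\to\overline{\mbB}$ be a smooth immersion with $F^{-1}(\mbS^n)=\p\Si$ and with a global unit normal $\nu$. Denote the outer unit conormal by $\mu$. We call $F$ a \emph{$\theta$-capillary immersion} if
\begin{equation}\label{eq-angle}
F=\sin\theta\,\mu-\cos\theta\,\nu\quad\text{along }\p\Si.
\end{equation}
The area $\abs{\Si}$ is counted with multiplicity.

Let $x\in F(\Si)$ and $F^{-1}(x)=\{p_1,\dots,p_k\}$. In a small neighborhood $U$ of $x$ in $\overline{\mbB}$, the image consists of $k$ embedded sheets, each of which divides $U$ into two sides. Let $U_i$ be the open side of the $i$-th sheet into which $-\nu$ points. Since $\overline{\mbB}$ is simply connected, counting signed crossings along paths defines a locally constant function $w:\overline{\mbB}\setminus F(\Si)\to\mathbb{Z}$ such that, for each such $U$,
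\begin{equation}\label{eq-jump}
w=\mathrm{const}+\sum_{i=1}^k1_{U_i}\quad\text{on }U\setminus F(\Si).
\end{equation}
This is the \emph{winding number}. We fix the additive constant by $\min_{\mbS^n}w=0$. Equivalently, $w$ vanishes at some base point of $\mbS^n$ and is nonnegative on $\mbS^n$, which is the sign condition of \cite{WXZ}.

\begin{definition}
We call $F$ an \emph{Alexandrov immersion} if it extends to an immersion $\hat F:\hat\Om\to\overline{\mbB}$ of a compact $(n+1)$-manifold with corners such that $\p\hat\Om=\Si\cup\hat T$, where $\hat T=\hat F^{-1}(\mbS^n)$, and $\nu$ points out of $\hat\Om$.
\end{definition}

For the rest of this section $F$ is minimal, $c=\cos\theta\in(0,1)$, and $M=\max_{\mbS^n}w$. For $x\in\overline{\mbB}$ and $z\in\mbR^{n+1}$, the function $t\mapsto\abs{z-(1-ct)x}-t$ decreases with slope between $-1-c$ and $-1+c$. Let $\tau(x,z)\geq0$ be its only zero. Evaluating at $t=1/c$ shows that $\tau(x,z)<1/c$ if $z\in\overline{\mbB}$. For $z\neq x$ and $t=\tau(x,z)$ we can write
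\begin{equation}\label{eq-v}
z=(1-ct)x+tv,\qquad\abs{v}=1.
\end{equation}
By the implicit function theorem, $\tau$ is smooth on $\{z\neq x\}$, and
\begin{equation}\label{eq-grad}
\na_z\tau=\frac{v}{1-c\,v\cdot x}.
\end{equation}

We have $u(z)=\min_{p\in\Si}\tau(F(p),z)$, and we call any minimizer $p$ a \emph{foot point} of $z$. The function $u$ is Lipschitz and vanishes exactly on $F(\Si)$. Away from $F(\Si)$ it is a minimum of functions with locally uniform $C^2$ bounds, so it is locally semiconcave there. At a point of differentiability off $F(\Si)$, its gradient is given by \eqref{eq-grad} for any foot point. Hence, almost everywhere,
\[
\abs{\na u}>\frac12,\qquad V:=\frac{\na u}{\abs{\na u}}=v.
\]
The set $\Om=\{w=M\}$ is a union of components of $\overline{\mbB}\setminus F(\Si)$. So it is open in $\overline{\mbB}$, and $\{z\in\Om:u(z)\geq t\}$ is compact for every $t>0$.

\subsection{A Monotonicity Formula}
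The contact angle enters through the following lemma.

\begin{lemma}\label{Lem-foot}
Let $p$ be a foot point of $z\in\Om$, let $x=F(p)$ and $t=u(z)$, and define $v$ by \eqref{eq-v}. Then $p\notin\p\Si$, $v=\pm\nu(p)$, and
\begin{equation}\label{eq-flux}
v\cdot z\geq c+\frac t2\sin^2\theta-\frac{1-\abs{z}^2}{2t}.
\end{equation}
\end{lemma}

\begin{proof}
The open segment from $x$ to $z$ consists of the points $y=(1-cs)x+sv$ with $0<s<t$. For such a point,
\[
z=(1-cs')y+s'v,\qquad s'=\frac{t-s}{1-cs}<t,
\]
where we used $ct<1$. Thus $\tau(y,z)<u(z)$, and so $y\notin F(\Si)$. Consequently $w=M$ on the open segment.

We have $\abs{z-(1-ct)F(q)}\geq t$ for all $q\in\Si$, with equality at every $p_i\in F^{-1}(x)$. If $x\in\mbB$, differentiating at $p$ gives $v=\pm\nu(p)$.

Suppose that $x\in\mbS^n$. Differentiating at $p_i$ shows that $v$ is normal to $\p\Si$ at $p_i$ and that $v\cdot\mu(p_i)\geq0$. Therefore
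\[
v=\sin\phi_i\,\mu(p_i)-\cos\phi_i\,\nu(p_i)\quad\text{for some }\phi_i\in[0,\pi].
\]
Since $z\in\overline{\mbB}\setminus\{x\}$ and $z-x=t(v-cx)$, condition \eqref{eq-angle} gives
\[
0>(z-x)\cdot x=t\big(\cos(\phi_i-\theta)-\cos\theta\big).
\]
Hence $\phi_i>2\theta$, and
\begin{equation}\label{eq-side}
(z-x)\cdot\nu(p_i)=t(\cos^2\theta-\cos\phi_i)>t\sin^2\theta>0.
\end{equation}
Near $x$, the segment thus lies in none of the sets $U_i$. So the constant in \eqref{eq-jump} equals $M$, and $w\geq M+1$ on $(U_1\cap\mbS^n)\setminus F(\Si)$. This set is nonempty because the sheets are transversal to $\mbS^n$, which contradicts the definition of $M$.

Finally, \eqref{eq-flux} follows by squaring $\abs{z-tv}=(1-ct)\abs{x}\leq1-ct$.
\end{proof}

\begin{lemma}\label{Lem-div}
For every Lipschitz function $\varphi\geq0$ on $\overline{\mbB}$ with compact support in $\Om$,
\begin{equation}\label{eq-weak}
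\int_\Om V\cdot\na\varphi\rd z\geq\int_{T^0}\varphi\Big(c+\frac u2\sin^2\theta\Big)\rd\mcH^n.
\end{equation}
\end{lemma}

\begin{proof}
By Alexandrov's theorem, $u$ has a second order Taylor expansion at almost every $z\in\Om\cap\mbB$. Fix such a point and let $p,t,v$ be as in Lemma \ref{Lem-foot}. With $t$ and $v$ held fixed, the map $Y(q)=(1-ct)F(q)+tv$ is a minimal immersion. It satisfies $Y(p)=z$ and has normal $v$ at $p$. Moreover,
\[
u(Y(q))\leq\tau(F(q),Y(q))=t=u(Y(p)).
\]
So $u\circ Y$ has an interior maximum at $p$. We take the trace of its second order expansion. Since $Y$ is minimal, this gives
\begin{equation}\label{eq-pointwise}
\Delta u-\na^2u(V,V)\leq0\quad\text{a.e. in }\Om\cap\mbB.
\end{equation}

Let $u_\ep$ be the standard mollification of $u$. Let $\Phi$ be a smooth convex function on $\mbR^{n+1}$ with $\Phi(\xi)=\abs{\xi}$ for $\abs{\xi}\geq\frac12$, and put $V_\ep=\na\Phi(\na u_\ep)$. Then $V_\ep\to V$ boundedly almost everywhere, and
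\[
\dv V_\ep=\tr\big(\na^2\Phi(\na u_\ep)\,\na^2u_\ep\big).
\]
By semiconcavity, these functions are bounded above on compact subsets of $\Om\cap\mbB$, uniformly for small $\ep$. Since $\na^2u_\ep\to\na^2u$ almost everywhere, they converge almost everywhere to the left side of \eqref{eq-pointwise} divided by $\abs{\na u}$. Fatou's lemma therefore yields $\int V\cdot\na\psi\geq0$ for all Lipschitz $\psi\geq0$ with compact support in $\Om\cap\mbB$.

Take $\psi=\chi_\delta\varphi$, where $\chi_\delta$ equals $1$ for $\abs{z}\leq1-2\delta$, equals $0$ for $\abs{z}\geq1-\delta$, and is affine in $\abs{z}$ in between. We obtain
\[
\int_\Om\chi_\delta V\cdot\na\varphi\rd z\geq\frac1\delta\int_{\{1-2\delta<\abs{z}<1-\delta\}}\varphi\,V\cdot\frac{z}{\abs{z}}\rd z.
\]
On the support of $\varphi$, the function $u$ has a positive lower bound. Inserting \eqref{eq-flux} and letting $\delta\to0$ gives \eqref{eq-weak}.
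\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-mono}]
{\bf Step 1. Monotonicity.}
Let $\zeta\geq0$ be Lipschitz with compact support in $(0,\infty)$. We use $\varphi=\zeta(u)1_\Om$ in \eqref{eq-weak}. By the coarea formula, $t\mapsto\abs{\Si^t}$ is integrable and
\[
\int_0^\infty\zeta'(t)\abs{\Si^t}\rd t\geq\int_{T^0}\zeta(u)\Big(c+\frac u2\sin^2\theta\Big)\rd\mcH^n.
\]
Let $\sigma<\rho$ be Lebesgue points of $t\mapsto\abs{\Si^t}$. Choose $\zeta$ piecewise affine, rising from $0$ to $1$ on $[\sigma,\sigma+\delta]$ and returning to $0$ on $[\rho,\rho+\delta]$. As $\delta\to0$ we get
\[
\abs{\Si^\sigma}-\abs{\Si^\rho}\geq\int_{T^\sigma\setminus T^\rho}\Big(c+\frac u2\sin^2\theta\Big)\rd\mcH^n,
\]
which is \eqref{eq-mono}.

\smallskip
\noindent{\bf Step 2. Continuity of $\abs{T^t}$.}
Since $u>0$ on $T^0$, it suffices to show that $Z=\{z\in T^0:u(z)=t\}$ is $\mcH^n$-null for each $t>0$. Suppose not. Let $z\in Z$ be a density point of $Z$, with $p,x,v$ as in Lemma \ref{Lem-foot}. The function $\tau(x,\cdot)-t$ is smooth near $z$, is nonnegative on $Z$, and vanishes at $z$. So its gradient along $\mbS^n$ vanishes at $z$. By \eqref{eq-grad} and \eqref{eq-flux} this means $v=z$, and hence
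\[
(1-ct)x=(1-t)z.
\]
If $t=1$, then $p\in F^{-1}(0)$ and $z=\pm\nu(p)$. This leaves only finitely many density points, which is absurd. If $t\neq1$, then some sheet of $F$ meets a round sphere in a set of positive measure. At a density point of that set the two agree to second order, which contradicts minimality.

\smallskip
\noindent{\bf Step 3. The initial value.}
Choose a Borel set $\Si'\subset\Si\setminus\p\Si$ that $F$ maps bijectively onto $F(\Si)\cap\mbB$. Put $Y_t^\pm=(1-ct)F\pm t\nu$. By Lemma \ref{Lem-foot}, every point of $\Si^t$ has a foot point in $\Si'$, and so it lies in $Y_t^+(\Si')\cup Y_t^-(\Si')$. The area formula gives
\[
\abs{\Si^t}\leq(1+O(t))\int_{\Si'}\big(1_\Om(Y_t^+)+1_\Om(Y_t^-)\big).
\]
Suppose that $p\in\Si'$ is the only preimage of $F(p)$. Since $c<1$, the points $Y_t^\pm(p)$ lie on opposite sides of the sheet through $F(p)$ for small $t$. By \eqref{eq-jump}, at most one of them is in $\Om$. At all other points of $\Si'$, the integrand is at most $2\leq\#F^{-1}(F(p))$. Fatou's lemma now yields
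\[
\limsup_{t\searrow0}\abs{\Si^t}\leq\int_{\Si'}\#F^{-1}(F(p))=\abs{\Si}.
\]
Together with Step 2, this proves \eqref{eq-initial}.
\end{proof}

\section{Optimal Energy Estimate for Capillary Immersions}\label{Sec-3}

\subsection{Perimeter and Wetting Area}\label{Sec-3-1}
With Section \ref{Sec-4} in mind, let $B=B_R(o)$ be a geodesic ball in a space form, and let $r$ be the distance from $o$. For a set $E\subset\overline B$ of finite perimeter, $P(E)$ is its perimeter in the open ball $B$, and $T(E)\subset\p B$ is the set where the trace of $1_E$ equals $1$. Traces commute with finite unions, finite intersections and complements, up to null sets. For a $C^1$ vector field $X$ on $\overline B$,
\begin{equation}\label{eq-Gauss}
\int_E\dv X=\int_{B\cap\p^*E}X\cdot\nu_E+\int_{T(E)}X\cdot\p_r.
\end{equation}
See \cite{EG,Mag} for these facts.

The spherical symmetrization $E^*$ replaces each slice $E\cap\p B_s$ by the cap of the same area centered on a fixed ray from $o$. It satisfies
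\begin{equation}\label{eq-sym}
\abs{E^*}=\abs{E},\qquad P(E^*)\leq P(E),\qquad\abs{T(E^*)}=\abs{T(E)},
\end{equation}
and $T(E^*)$ is a cap. Indeed, by \cite[Theorem 1.1]{CPS}, symmetrization in Euclidean space does not increase the perimeter in $\{\abs{x}\in I\}$, for any Borel set $I\subset(0,\infty)$. This gives the perimeter inequality in $B$, whose metric is a radial conformal multiple of the Euclidean one. The claims on the trace hold because it is the $L^1$ limit of the slices as $s\nearrow R$ outside a null set.

Define $J:[0,\abs{\mbS^n}]\to[0,\infty)$ by $J(\abs{T_\alpha})=\abs{D_\alpha}$ for $\alpha\in[0,\pi]$. Then $J(0)=0$ and $J'(\abs{T_\alpha})=\cos\alpha$. So $J$ is concave, and hence subadditive.

\begin{lemma}\label{Lem-trace}
Every set $E\subset\overline{\mbB}$ of finite perimeter satisfies $P(E)\geq J(\abs{T(E)})$.
\end{lemma}

\begin{proof}
By \eqref{eq-sym} we may assume that $T(E)=T_\alpha$. Then \eqref{eq-Gauss} with $X=\na x_{n+1}$ gives $P(E)\geq\int_{T_\alpha}x_{n+1}=\abs{D_\alpha}$.
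\end{proof}

\subsection{The Energy Estimate}

\begin{proposition}\label{Prop-large}
Let $\theta\in(0,\frac\pi2)$, and let $F$ be a $\theta$-capillary minimal immersion.
\begin{enumerate}
\item If $\abs{T^0}>\abs{T_\theta}$, then $\abs{\Si}-\abs{D_\theta}>\cos\theta\,(\abs{T^0}-\abs{T_\theta})$.
\item If $F$ is an Alexandrov immersion and $\abs{T}>\abs{T_\theta}$, then $\abs{\Si}-\abs{D_\theta}>\cos\theta\,(\abs{T}-\abs{T_\theta})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For almost every $t>0$, the set $\Om^t=\{z\in\Om:u(z)>t\}$ has perimeter at most $\abs{\Si^t}<\infty$ and trace $T^t$. By Lemma \ref{Lem-trace},
\begin{equation}\label{eq-slice}
\abs{\Si^t}\geq J(\abs{T^t}).
\end{equation}
Letting $\sigma\searrow0$ in Theorem \ref{Thm-mono}, we find for almost every $t>0$ that
\[
\abs{\Si}-\cos\theta\abs{T^0}\geq J(\abs{T^t})-\cos\theta\abs{T^t}+\frac{\sin^2\theta}{2}\int_{T^0\setminus T^t}u\rd\mcH^n.
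\]
The function $\abs{T^t}$ is continuous and vanishes for large $t$. So there is $t_*>0$ with $\abs{T^{t_*}}=\abs{T_\theta}$. Letting $t\to t_*$ gives
\[
\abs{\Si}-\cos\theta\abs{T^0}\geq\abs{D_\theta}-\cos\theta\abs{T_\theta}+\frac{\sin^2\theta}{2}\int_{T^0\setminus T^{t_*}}u\rd\mcH^n.
\]
The last term is positive, because $u>0$ on $T^0$ and $\abs{T^0\setminus T^{t_*}}>0$.

(2) We run the same argument in $\hat\Om$ with the flat pull-back metric. Discard the components of $\hat\Om$ that do not meet $\Si$. The function $\#\hat F^{-1}$ is nonnegative and satisfies \eqref{eq-jump}, so $\abs{\hat T}\geq\abs{T}$. Now put $\Om=\hat\Om\setminus\Si$ and $T^0=\hat T\setminus\Si$. For $z\in\Om$, let $u(z)$ be the minimum of $\tau(F(p),\hat F(z))$ over all $p\in\Si$ that are joined to $z$ by a straight segment in $\hat\Om$. These points form a compact set. It is nonempty, since otherwise $\overline{\mbB}$ would lift to a component that misses $\Si$.

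Locally, $u$ has the form studied in Section \ref{Sec-2}. To see this, fix $z\in\Om$ and put
\[
K_t=\{x\in\overline{\mbB}:\tau(x,\hat F(z))\leq t\},\qquad 0<t<1/\cos\theta.
\]
This is the intersection of $\overline{\mbB}$ with a round ball containing $\hat F(z)$, so it is convex. A segment in $\overline{\mbB}$ starting at $\hat F(z)$ can be lifted from $z$ until the lift meets $\Si$. Along the segment, $\tau(\cdot,\hat F(z))$ increases strictly, by the first computation in Lemma \ref{Lem-foot}. Hence $K_{u(z)}$ lifts isometrically to $\hat\Om$. After a thin collar is attached along $\Si$, the lift extends to $K_{t'}$ for some $t'>u(z)$. Near $z$, the function $u$ is then the minimum of $\tau(F(p),\hat F(\cdot))$ over the points $p\in\Si$ in this lift.

Lemma \ref{Lem-foot} remains true, and now $v=-\nu(p)$ because $\nu$ points outward. A boundary foot point is excluded directly by \eqref{eq-side}, since the segment would leave $\hat\Om$. The proofs of Lemma \ref{Lem-div} and of Steps 1 and 2 use only Lemma \ref{Lem-foot} and the local form of $u$, so they apply with a partition of unity. In Step 3, $\Si^t$ is the image of a subset of $\Si$ under the lift of $Y_t^-$ alone, so $\abs{\Si^t}\leq(1+O(t))\abs{\Si}$. Thus Theorem \ref{Thm-mono} holds in $\hat\Om$.

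It remains to check \eqref{eq-slice} for almost every $t$ with $\abs{T^t}\leq\abs{\mbS^n}$, a range that contains a neighborhood of $t_*$. The function $m(x)=\#(\hat F^{-1}(x)\cap\Om^t)$ has total variation at most $\abs{\Si^t}$ in $\mbB$, and its trace has integral $\abs{T^t}$. Put $E_j=\{m\geq j\}$ for $j\geq1$. The coarea formula, Lemma \ref{Lem-trace} and the subadditivity of $J$ give
\[
\abs{\Si^t}\geq\sum_jP(E_j)\geq\sum_jJ(\abs{T(E_j)})\geq J(\abs{T^t}).
\]
We conclude as in (1), using $\abs{T^0}=\abs{\hat T}\geq\abs{T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-energy}]
A flat disk gives equality. If $\cos\theta\,(\abs{T}-\abs{T_\theta})\leq0$, then \eqref{eq-energy} and its equality case follow from \eqref{eq-Brendle}. We show that the inequality is strict in the two remaining cases.

\smallskip
\noindent{\bf Case 1.} $\theta<\frac\pi2$ and $\abs{T}>\abs{T_\theta}$.

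If $w\leq1$ on $\mbS^n$, then $\abs{T}=\abs{T^0}$ and Proposition \ref{Prop-large}(1) applies. If $F$ is an Alexandrov immersion, Proposition \ref{Prop-large}(2) applies.

\smallskip
\noindent{\bf Case 2.} $\theta>\frac\pi2$ and $\abs{T}<\abs{T_\theta}$.

With the normal $-\nu$, the immersion is $(\pi-\theta)$-capillary and has winding number $\max_{\mbS^n}w-w$. On $\mbS^n$ this function is largest on $Z=\{z\in\mbS^n:w(z)=0\}$. Since $w\geq1$ almost everywhere on $\mbS^n\setminus Z$,
\[
\abs{Z}-\abs{T_{\pi-\theta}}\geq\abs{\mbS^n}-\abs{T}-\abs{T_{\pi-\theta}}=\abs{T_\theta}-\abs{T}>0.
\]
Proposition \ref{Prop-large}(1) therefore gives
\[
\abs{\Si}-\abs{D_\theta}>-\cos\theta\,\big(\abs{Z}-\abs{T_{\pi-\theta}}\big)\geq\cos\theta\,\big(\abs{T}-\abs{T_\theta}\big).
\]

The last assertion of the theorem follows from \eqref{eq-Brendle} if $\abs{T^0}\leq\abs{T_\theta}$, and from Proposition \ref{Prop-large}(1) otherwise.
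\end{proof}

\begin{remark}\label{Rem-optimal}
For every $n\geq2$ and $\lambda>1$, inequality \eqref{eq-family} fails for some connected embedded hypersurface. Let $f$ solve $ff''=(n-1)(1+f'^2)$ with $f(0)=1$ and $f'(0)=0$. Take the catenoidal band
\[
\{(x',s)\in\mbR^n\times\mbR:\abs{x'}=f(s),\ \abs{s}\leq\ep\}
\]
and scale it by $(f(\ep)^2+\ep^2)^{-1/2}$. The result is a capillary minimal hypersurface in $\overline{\mbB}$ whose wetting part is an equatorial band, and $\theta=O(\ep)$. As $\ep\to0$, both $\abs{\Si}$ and $\abs{T}$ equal $2\ep\abs{\mbS^{n-1}}(1+o(1))$, while $\abs{D_\theta}$ and $\abs{T_\theta}$ are $O(\ep^n)$. Hence
\[
\frac{\abs{\Si}-\abs{D_\theta}}{\cos\theta\,(\abs{T}-\abs{T_\theta})}\longrightarrow1,
\]
and the denominator is positive.
\end{remark}

\section{Monotonicity Formula in Geodesic Balls}\label{Sec-4}

\subsection{Set-ups}
Let $\mbM$ be $\mbR^{n+1}$, $\mbH^{n+1}$ or $\mbS^{n+1}$, and let $\sn r$ be $r$, $\sinh r$ or $\sin r$ accordingly. We keep the notation of Section \ref{Sec-3-1} for $B=B_R(o)\subset\mbM$, and we write $\mcF=\mcF_{\theta,h}$.

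\begin{definition}\label{Defn-domain}
A \emph{$\theta$-capillary domain} is the closure $\Om$ of an open subset of $B$, such that the boundary of $\Om$ relative to $\overline B$ is a smooth compact embedded hypersurface $\Si$ with $\p\Si=\Si\cap\p B\neq\emptyset$, and the outer unit normal $\nu$ satisfies $\nu\cdot\p_r=-\cos\theta$ along $\p\Si$. Its mean curvature is $\dv_\Si\nu$. Neither $\Om$ nor $\Si$ has to be connected.
\end{definition}

We need two properties of the perimeter. First, $P(E)+a\abs{T(E)}$ is lower semicontinuous under $L^1$ convergence if $\abs{a}\leq1$. For $a\geq0$ it is a convex combination of the perimeters in $B$ and in $\mbM$, and for $a<0$ one passes to complements.

Second, let $A\subset\overline B$ have smooth relative boundary, and let $X$ be a $C^1$ extension of its outer unit normal with $\abs{X}\leq1$. Then
\begin{equation}\label{eq-cut}
P(E)-P(E\cap A)\geq\int_{E\setminus A}\dv X-\int_{T(E\setminus A)}X\cdot\p_r.
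\end{equation}
Indeed, the left side is at least $P(E\cup A)-P(A)$ by the submodularity of the perimeter, and we apply \eqref{eq-Gauss} to $E\cup A$ and to $A$.

For $\alpha,\beta\in(0,\pi)$, let $T_\alpha\subset\p B$ now be the cap of angular radius $\alpha$ about a fixed pole. Let $C_{\alpha,\beta}$ be the region with wetting part $T_\alpha$ that is cut off by the totally umbilical hypersurface with contact angle $\beta$. Map $B$ conformally onto a half-space, sending the pole to the origin and its antipode to infinity. Then $C_{\alpha,\beta}$ becomes the solid spherical cap of angle $\beta$ over the disk of radius $\tan\frac\alpha2$. So $\abs{C_{\alpha,\beta}}$ increases from $0$ to $\abs{B}$ in each variable, with positive derivative.

Computing along $\p T_\alpha$, one finds that the mean curvature of $C_{\alpha,\beta}$ is
\[
\frac{n}{\sn R}\big(\sin\beta\cot\alpha-\cos\beta\,\sn'R\big).
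\]
For $\beta=\theta$ it takes the value $h$ exactly once. This determines the cap $C$ of Theorem \ref{Thm-CMC}.

\begin{lemma}\label{Lem-iso}
If $\alpha_0\in(0,\pi)$ and $E\subset\overline B$ is a set of finite perimeter with $\abs{E}=\abs{C_{\alpha_0,\theta}}$, then $\mcF(E)\geq\mcF(C_{\alpha_0,\theta})$.
\end{lemma}

\begin{proof}
Define $\beta(\alpha)$ by $\abs{C_{\alpha,\beta(\alpha)}}=\abs{E}$. This function is smooth and strictly decreasing, and $\beta(\alpha_0)=\theta$. These caps have constant mean curvature and equal volume, so the first variation formula gives
\[
\frac{\mathrm d}{\mathrm d\alpha}\mcF(C_{\alpha,\beta(\alpha)})=\big(\cos\beta(\alpha)-\cos\theta\big)\frac{\mathrm d\abs{T_\alpha}}{\mathrm d\alpha}.
\]
Thus $\mcF(C_{\alpha,\beta(\alpha)})$ is smallest at $\alpha_0$.

Suppose first that $0<\abs{T(E)}<\abs{\p B}$. By \eqref{eq-sym} we may assume that $T(E)=T_\alpha$. It suffices to prove $P(E)\geq P(C_{\alpha,\beta(\alpha)})$. Write $C_{\alpha,\beta(\alpha)}=K\cap\overline B$, where $K\subset\mbM$ is one side of a complete totally umbilical hypersurface.

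If $\p K$ is compact, then $K$ or its complement is a geodesic ball. Compare $K$ with $E\cup(K\setminus B)$. The traces match on $\p B$, and the relevant volume is unchanged. So the claim follows from the isoperimetric inequality in $\mbM$.

If $\p K$ is not compact, then it is a Euclidean hyperplane, either in $\mbR^{n+1}$ or in a suitable upper half-space model of $\mbH^{n+1}$. The parallel hyperplanes all have the same constant mean curvature, so their unit normal field $X$ has constant divergence. The claim follows by applying \eqref{eq-Gauss} with this field to $E$ and to $C_{\alpha,\beta(\alpha)}$.

Finally, if $\abs{T(E)}$ equals $0$ or $\abs{\p B}$, we apply the case just proved to $E\cup C_{\alpha,\theta}$ or to $E\setminus C_{\alpha,\theta}$, respectively, and let $\alpha\to0$.
\end{proof}

\subsection{A Monotonicity Formula}
Let $SO(n+1)$ act by rotations about $o$. For $t\in[0,\pi]$, let $G_t$ be the compact set of rotations that turn every direction at $o$ by an angle of at most $t$. The normal form of a rotation shows that $G_t\subset G_sG_{t-s}$ for $0\leq s\leq t$. We set
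\[
\Om_t=\bigcap_{Q\in G_t}Q\Om.
\]
Then $\Om_0=\Om$, and $\Om_\pi$ is the union of the spheres about $o$ that are contained in $\Om$.

\begin{theorem}\label{Thm-rot}
Let $\Om$ be a $\theta$-capillary domain with constant mean curvature $h$, and let $E\subset\Om$ have finite perimeter. Then $\mcF(E\cap\Om_t)$ is nonincreasing in $t\in[0,\pi]$, and $\abs{E\cap\Om_t}$ is continuous.
\end{theorem}

\begin{proof}
Extend $\nu$ to a smooth field $X$ on $\overline B$ with $\abs{X}\leq1$. Since $\abs{X}$ is maximal on $\Si$, we have $\dv X=h$ there. Fix $0<\ep<1-\abs{\cos\theta}$, and put
\[
\mcF^\ep(E')=\mcF(E')+\ep\abs{T(E')}+\ep\abs{E'},\qquad N_\eta=\bigcup_{Q\in G_\eta}Q\Om.
\]
For small $\eta>0$, the closure of $N_\eta\setminus\Om$ lies in any given neighborhood of $\Si$. We fix $\eta$ such that $\dv X\geq h-\ep$ on this closure, and $-X\cdot\p_r\geq\cos\theta-\ep$ on its intersection with $\p B$. By \eqref{eq-cut} and rotational invariance,
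\begin{equation}\label{eq-barrier}
\mcF^\ep(E'\cap Q\Om)\leq\mcF^\ep(E')
\end{equation}
for every rotation $Q$ and every set $E'\subset QN_\eta$ of finite perimeter.

Let $s<t\leq s+\eta$, and suppose that $E\cap\Om_s$ has finite perimeter. Each $Q\in G_t$ can be written as $Q'Q''$ with $Q'\in G_s$ and $Q''\in G_\eta$. Hence
\[
\Om_s\subset Q'\Om=Q(Q'')^{-1}\Om\subset QN_\eta.
\]
Choose a dense sequence $(Q_j)$ in $G_t$, and define $E_0=E\cap\Om_s$ and $E_j=E_{j-1}\cap Q_j\Om$. By \eqref{eq-barrier}, $\mcF^\ep(E_j)$ is nonincreasing in $j$. Since $\Om$ is closed, $\bigcap_jE_j=E\cap\Om_t$. By lower semicontinuity, this set has finite perimeter and
\[
\mcF^\ep(E\cap\Om_t)\leq\mcF^\ep(E\cap\Om_s).
\]
Finitely many such steps give this inequality for all $0\leq s<t\leq\pi$. We then let $\ep\to0$.

For $t>0$ and $0<\rho\leq R$, the slice $\Om_t\cap\p B_\rho$ consists of the points of $\p B_\rho$ at angular distance at least $t$ from $\p B_\rho\setminus\Om$. Positive level sets of a distance function are null, so $\abs{E\cap\Om_t}$ is continuous for $t>0$ by Fubini's theorem. It is continuous at $t=0$ because $\bigcup_{t>0}\Om_t\supset\Om\setminus\Si$.
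\end{proof}

\subsection{Applications of Theorem \ref{Thm-rot}}

\begin{proposition}\label{Prop-subset}
Under the assumptions of Theorem \ref{Thm-rot}, if $\abs{E}\geq\abs{C}$, then $\mcF(E)\geq\mcF(C)$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lem-iso}, it suffices to find a set with volume $\abs{C}$ and energy at most $\mcF(E)$. Put $E'=E\cap\Om_\pi$. If $\abs{E'}\leq\abs{C}$, Theorem \ref{Thm-rot} provides such a set.

Suppose that $\abs{E'}>\abs{C}$. Let $r_*>0$ be the largest radius with $\p B_{r_*}\subset\Om$. Then $E'\subset\overline{B_{r_*}}$, and $r_*<R$ because $\p\Si\neq\emptyset$. There are points $z_j\notin\Om$ with $r(z_j)\searrow r_*$ that converge to some $x\in\Si\cap\p B_{r_*}$. The sphere lies on one side of $\Si$, so $\nu(x)=\pm\p_r$. If $\nu(x)=-\p_r$, then short outward radial segments starting on $\p B_{r_*}$ near $x$ would lie in $\Om$, and they would contain $z_j$ for large $j$. Hence $\nu(x)=\p_r$, and near $x$ the hypersurface $\Si$ touches $B_{r_*}$ from outside.

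Comparing mean curvatures at $x$, and using that $\sn'/\sn$ is decreasing, we get
\[
h\leq n\frac{\sn'r_*}{\sn r_*}\leq\dv\p_r\quad\text{on }B_{r_*}\setminus\{o\}.
\]
For $0<s\leq r_*$, apply \eqref{eq-cut} to $E'$ with $A=\overline{B_s}$ and with $X=\p_r$ outside $B_{s/2}$. This gives
\[
\mcF(E'\cap B_s)\leq\mcF(E')\leq\mcF(E).
\]
For a suitable $s$, the set $E'\cap B_s$ has volume $\abs{C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-CMC}]
Passing to the closure of the complement replaces $(\theta,h)$ by $(\pi-\theta,-h)$, for both $\Om$ and $C$. Moreover,
\[
\mcF_{\pi-\theta,-h}(\overline B\setminus E)=\mcF_{\theta,h}(E)+\cos\theta\abs{\p B}+h\abs{B}.
\]
So we may assume that $\abs{\Om}\geq\abs{C}$. The inequality is then Proposition \ref{Prop-subset} with $E=\Om$.

Suppose that equality holds. The domain $\Om$ is critical for $\mcF$, and the second variation with normal speed $\varphi$ is
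\[
I(\varphi)=\int_\Si\Big(\abs{\na\varphi}^2-\big(\abs{A_\Si}^2+\mathrm{Ric}(\nu,\nu)\big)\varphi^2\Big)-\int_{\p\Si}q\varphi^2.
\]
Here $A_\Si$ is the second fundamental form and $q$ is a smooth function on $\p\Si$; see \cite[Section 2]{WX19}.

We claim that $\Si$ is stable, meaning that $I(\varphi)\geq0$ whenever $\int_\Si\varphi=0$. If $\abs{\Om}=\abs{C}$, this holds because $\Om$ minimizes $\mcF$ at fixed volume, by Lemma \ref{Lem-iso}. If $\abs{\Om}>\abs{C}$, then by Proposition \ref{Prop-subset} small inward variations do not decrease $\mcF$. So $I(\varphi)\geq0$ for all smooth $\varphi<0$. Since $I(\varphi)=I(-\abs{\varphi})$, approximation in $H^1(\Si)$ gives $I\geq0$. The claim follows.

Next, $I$ takes a negative value on each component $\Si'$ of $\Si$. If $\Si'$ is a sphere about $o$, take $\varphi=1$ on $\Si'$. Otherwise, some Killing field of rotations about $o$ has a normal component $\varphi\not\equiv0$ on $\Si'$. This is an eigenfunction of $I$ with eigenvalue $0$, since rotations preserve the mean curvature and the contact angle. The component $\Si'$ separates $B$, so the divergence theorem gives $\int_{\Si'}\varphi=0$. Thus $\varphi$ changes sign, and the first eigenvalue on $\Si'$ is negative.

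Two components would therefore produce a function of mean zero with $I<0$. Hence $\Si$ is connected. By Wang--Xia \cite[Theorem 1.3]{WX19}, a stable capillary hypersurface in a ball of a space form is totally umbilical. Since $\Si$ has contact angle $\theta$ and mean curvature $h$, the domain $\Om$ is a rotation of $C$. The converse is clear.
\end{proof}

\begin{remark}
For $B=\mbB$ and $h=0$, Theorem \ref{Thm-CMC} gives a second proof of \eqref{eq-energy} for hypersurfaces that bound a capillary domain. This proof uses neither \eqref{eq-Brendle} nor Theorem \ref{Thm-mono}.
\end{remark}

\begin{thebibliography}{JWXZ}

\bibitem[BS]{BS} J. Bokowski and E. Sperner Jr., \emph{Zerlegung konvexer K\"orper durch minimale Trennfl\"achen}, J. Reine Angew. Math. 311/312 (1979), 80--100.

\bibitem[Br1]{Bre12} S. Brendle, \emph{A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. 22 (2012), 621--626.

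\bibitem[Br2]{Bre21} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.

\bibitem[Br3]{Bre23} S. Brendle, \emph{Minimal hypersurfaces and geometric inequalities}, Ann. Fac. Sci. Toulouse Math. (6) 32 (2023), 179--201.

\bibitem[BM]{BM} Yu. D. Burago and V. G. Maz'ya, \emph{Potential theory and function theory for irregular regions}, Consultants Bureau, New York, 1969.

\bibitem[CPS]{CPS} F. Cagnetti, M. Perugini and D. St\"oger, \emph{Rigidity for perimeter inequality under spherical symmetrisation}, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1908.04865.

\bibitem[EG]{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem[FS]{FS11} A. Fraser and R. Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. 226 (2011), 4011--4030.

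\bibitem[FM1]{FM15} B. Freidin and P. McGrath, \emph{Sharp area bounds for free boundary minimal surfaces in conformally Euclidean balls}, arXiv:1510.01988.

\bibitem[FM2]{FM18} B. Freidin and P. McGrath, \emph{Area bounds for free boundary minimal surfaces in a geodesic ball in the sphere}, arXiv:1810.05046.

\bibitem[GWZ]{GWZ} Q. Guang, Z. Wang and X. Zhou, \emph{Free boundary minimal hypersurfaces with least area}, arXiv:1801.07036.

\bibitem[JWXZ]{JWXZ} X. Jia, G. Wang, C. Xia and X. Zhang, \emph{Heintze--Karcher inequality and capillary hypersurfaces in a wedge}, arXiv:2209.13839.

\bibitem[Ma]{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[Vo]{Vol16} A. Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. 24 (2016), 195--221.

\bibitem[WX1]{WX19} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019), 1845--1882; arXiv:1708.06861.

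\bibitem[WX2]{WX24} G. Wang and C. Xia, \emph{Capillary hypersurfaces, Heintze--Karcher's inequality and Zermelo's navigation}, arXiv:2401.08450.

\bibitem[WXZ]{WXZ} G. Wang, C. Xia and X. Zhang, \emph{Monotonicity formulas for capillary surfaces}, arXiv:2409.03314.

\bibitem[Zh1]{Zhu22} J. J. Zhu, \emph{Widths of balls and free boundary minimal submanifolds}, arXiv:2203.10031.

\bibitem[Zh2]{Zhu25} J. J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps II: Low energy}, arXiv:2512.20857.

\end{thebibliography}

\end{document}
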